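\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Homeo}{Homeo}

\begin{document}

\title{On $C^0$-stable foliations and left-orderable quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nariman and Yazdi proved that a transversely oriented codimension-one foliation of a compact manifold is stable in the Epstein $C^0$ topology if it has a compact leaf $L$ with $\pi_1(L)$ amenable and $H^1(L;\R)=0$. We determine all the $C^0$-stable codimension-one foliations. A $C^{1,0}$ foliation is stable if and only if it has a two-sided compact leaf whose fundamental group has no nontrivial left-orderable quotient. In that case every nearby topological foliation is its image under a homeomorphism close to the identity. In every other case, each of its neighborhoods contains uncountably many inequivalent foliations. We also prove that a fibration of any codimension is $C^0$-stable if the fundamental group of the fiber has no nontrivial torsion-free quotient, and that the codimension-one criterion fails in every higher codimension.
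\end{abstract}

\maketitle

\section{Introduction}

A \emph{foliation} of codimension $q$ on an $n$-manifold $M$ is given by an atlas of topological charts $\phi=(x,t)$ with values in $\R^{n-q}\times\R^q$, whose transition maps locally preserve the slices $\{t=\text{const}\}$. If $M$ is smooth, the foliation is of \emph{class $C^{1,0}$} when its leaves are $C^1$ and their tangent planes vary continuously on $M$. We allow $M$ to have boundary only in codimension one, and then each boundary component is a leaf. Two foliations are \emph{equivalent} if a homeomorphism carries the leaves of one onto the leaves of the other.

Reeb's stability theorem says that a transversely oriented codimension-one foliation of a compact connected manifold is a fibration as soon as one leaf is compact with finite fundamental group. For $C^1$ foliations, Thurston \cite{Thu} showed that a compact leaf $L$ with $H^1(L;\R)=0$ suffices. Langevin and Rosenberg \cite{LR} proved that fibrations with such a fiber are stable under $C^1$ perturbations, in any codimension. Thurston also showed by an example that his theorem fails for $C^0$ foliations, and he conjectured that it remains true when $\pi_1(L)$ is amenable. The conjecture follows from Witte Morris' theorem that amenable left-orderable groups are locally indicable \cite{Mor}, together with Navas' theorem that the group of germs of increasing homeomorphisms of the line is left-orderable (see \cite[Proposition 3]{Man}).

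Nariman and Yazdi \cite[Theorem 1.1]{NY} proved the corresponding statement for perturbations. If a transversely oriented codimension-one $C^{1,0}$ foliation $\F$ of a compact connected manifold has a compact leaf $L$ with $\pi_1(L)$ amenable and $H^1(L;\R)=0$, then every $C^{1,0}$ foliation close to $\F$ in the Epstein $C^0$ topology is equivalent to $\F$. This topology is recalled in Section \ref{sec:epstein}.

Our main theorem decides stability for every codimension-one $C^{1,0}$ foliation, without assuming a compact leaf or a transverse orientation. Call a foliation $\F$ of a compact manifold \emph{strongly $C^0$-stable} if, for each $\epsilon>0$, every topological foliation sufficiently $C^0$-close to $\F$ is the image of $\F$ under a homeomorphism that is $\epsilon$-close to the identity. For a leaf $L$ in codimension one, let $\hat L$ be $L$ itself if $L$ is two-sided, and the double cover orienting the normal bundle otherwise. Boundary leaves count as two-sided.

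\begin{thm}\label{thm:main}
Let $\F$ be a codimension-one $C^{1,0}$ foliation of a compact connected smooth manifold $M$. The following are equivalent.
\begin{enumerate}
\item Every $C^{1,0}$ foliation in some $C^0$-neighborhood of $\F$ is equivalent to $\F$.
\item The $C^{1,0}$ foliations in some $C^0$-neighborhood of $\F$ fall into countably many equivalence classes.
\item $\F$ has a compact leaf $L$ such that $\pi_1(\hat L)$ has no nontrivial left-orderable quotient.
\item $\F$ is strongly $C^0$-stable.
\end{enumerate}
\end{thm}

When these conditions hold, all leaves are compact and all but at most two are homeomorphic to $\hat L$. The perturbations that we construct when they fail also have tangent planes close to those of $\F$. So the theorem is unchanged if closeness of tangent planes is added to the topology in (1) and (2).

Condition (3) holds for many non-amenable groups, such as the finite-index subgroups of $\mathrm{SL}_m(\Z)$ for $m\geq 3$ \cite{Wit}. For amenable groups, \cite{Mor} gives the converse of the theorem of Nariman and Yazdi.

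\begin{cor}
Let $\F$ be as in Theorem \ref{thm:main}, with a two-sided compact leaf $L$ such that $\pi_1(L)$ is amenable. Then $\F$ is $C^0$-stable, in the sense of {\rm(1)}, if and only if $H^1(L;\R)=0$.
\end{cor}

In \cite{NY}, amenability serves only to exclude left-orderable quotients. Thus the implication (3)$\Rightarrow$(1) for transversely oriented foliations is implicit there. The main new point is the converse, together with the stronger conclusion (4). We also obtain two results in higher codimension.

\begin{thm}\label{thm:torsion}
Let $p\colon M\to B$ be a fiber bundle whose base $B$ and fiber $L$ are closed connected topological manifolds, of any dimensions. If $\pi_1(L)$ has no nontrivial torsion-free quotient, then the foliation by the fibers of $p$ is strongly $C^0$-stable.
\end{thm}

This applies whenever $\pi_1(L)$ is generated by elements of finite order, for example to Coxeter groups and to $\mathrm{SL}_m(\Z)$. Here ``torsion-free'' cannot be replaced by ``left-orderable''.

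\begin{thm}\label{thm:example}
There is a closed smooth $4$-manifold $L$ such that $\pi_1(L)$ has no nontrivial left-orderable quotient and, for every $q\geq 2$, the product foliation of $L\times T^q$ is a $C^0$ limit of smooth foliations without compact leaves.
\end{thm}

We do not decide whether amenability together with $H^1(L;\R)=0$ suffices in higher codimension; see Section \ref{sec:questions}.

The proofs go as follows. For stability we follow \cite{NY}, which builds on Bonatti and Haefliger \cite{BH}, and regard a convergent sequence of foliations as one foliation of $M\times S$, where $S=\{0\}\cup\{1/k: k\geq 1\}$. A compact leaf then has holonomy in a group of germs on $\R^q\times S$. The relevant subgroup is left-orderable for $q=1$ by \cite{NY}, and we deduce from Newman's theorem that it is torsion-free for all $q$. Once the holonomy is trivial, Siebenmann's theorem on topological submersions produces the conjugacy. This step does not need the perturbed leaves to be transverse to any fixed family of disks.

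For instability we blow up leaves in the manner of Denjoy. Such blow-ups are classical \cite{Dip, KR}; the issue is to show that they change the equivalence class of an arbitrary foliation. If there is a compact leaf, we insert a foliated interval bundle, as in Thurston's example, and choose it so that the space of compact leaves has arbitrarily large Cantor--Bendixson rank. If there is none, we blow up one fixed leaf and one variable leaf of a minimal set. A separability argument then shows that each equivalence class arises from only countably many choices. Finally, Theorem \ref{thm:example} uses a smooth variant of Hyde's group \cite{Hyd}.

\section{Left-invariant orders and groups of germs}

A group is \emph{left-orderable} if it has a total order invariant under left multiplication. Such a group is torsion-free, and a countable group is left-orderable exactly when it embeds in $\Homeo_+(\R)$; see \cite{CR}. Hence a countable group with a nontrivial left-orderable quotient acts on $[0,1]$ by increasing homeomorphisms with no global fixed point in $(0,1)$. To get such an action, restrict a nontrivial action on $\R$ to a component of the complement of its fixed set.

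\subsection{Groups of germs}

\begin{notation}
Let $S=\{0\}\cup\{1/k:k\geq 1\}\subset\R$. Let $\Gamma_q$ be the group of germs at $(0,0)$ of local homeomorphisms of $\R^q\times S$ that fix $(0,0)$ and have the form $(t,s)\mapsto(h_s(t),s)$. Let $\Gamma_q^0\subset\Gamma_q$ consist of the germs with $h_0=\id$, and let $\Gamma_1^+\subset\Gamma_1$ consist of those with $h_0$ increasing.
\end{notation}

If $h_0$ is increasing, then so is $h_s$ for small $s$. The next statement is therefore a case of \cite[Proposition 2.6]{NY}.

\begin{prop}[Nariman--Yazdi]\label{prop:LO}
The group $\Gamma_1^+$ is left-orderable.
\end{prop}

In higher dimensions we use Newman's theorem \cite{New}, in the form given by Dress \cite[Lemma 3]{Dre}.

\begin{thm}[Newman]\label{thm:newman}
Let $W\subset\R^q$ be a bounded connected open set containing a ball of radius $r$. A periodic homeomorphism of $\overline W$ that preserves $W$, and whose orbits all have diameter less than $r$, is the identity.
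\end{thm}

\begin{prop}\label{prop:torsionfree}
The group $\Gamma_q^0$ is torsion-free.
\end{prop}

\begin{proof}
Suppose $h\in\Gamma_q^0$ and $h^m=1$. Write $B_r$ for the open ball of radius $r$ about $0$. There is $r>0$ such that, for all small $s$, the maps $h_s,\dots,h_s^m$ are defined on $B_{3r}$, they move its points by less than $r/2$, and $h_s^m=\id$ on $B_{3r}$. The set $W=\bigcup_{j=0}^{m-1}h_s^j(B_r)\subset B_{2r}$ is open, connected and $h_s$-invariant. By Theorem \ref{thm:newman}, $h_s=\id$ on $B_r$. Since $r$ does not depend on $s$, the germ $h$ is trivial.
\end{proof}

\subsection{A group acting on the plane}

Let $G$ be the group with generators $a_i,b_i,u_i,v_i$ for $i=0,1,2$, and relations
\begin{align*}
a_i^2&=v_0v_1v_2, & a_iu_ia_i^{-1}&=u_i^{-1}, & [u_i,u_j]&=1,\\
b_i^2&=u_0u_1u_2, & b_iv_ib_i^{-1}&=v_i^{-1}, & [v_i,v_j]&=1.
\end{align*}
The idea of forcing two translations of the plane to dominate each other, by means of shears conjugate to their inverses, is due to Hyde \cite{Hyd}; see also \cite{Tri}. We have arranged the relations so as to exclude all left-orderable quotients and to allow a smooth action.

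\begin{prop}\label{prop:G}
The group $G$ has no nontrivial left-orderable quotient. It acts on $\R^2$ by smooth diffeomorphisms commuting with $\Z^2$, in such a way that for every $k\geq 1$ the induced action on $\R^2/k\Z^2$ has no finite orbit.
\end{prop}

\begin{proof}
We work in a left-ordered quotient and write $|g|=\max\{g,g^{-1}\}$. First we note that
\begin{equation}\label{eq:klein}
aua^{-1}=u^{-1}\ \text{ and }\ a\neq 1\quad\Longrightarrow\quad u^m<|a|\ \text{ for all }m\in\Z.
\end{equation}
Indeed, we may assume $a>1$. Then $(a^{-1}u^m)^2=a^{-2}<1$, so $a^{-1}u^m<1$.

Put $z=v_0v_1v_2$ and $w=u_0u_1u_2$. If $z=1$, then $a_i=1$ because there is no torsion. Hence $u_i^2=1$, so $u_i=1$ and $w=1$. Symmetrically, $w=1$ implies $b_i=v_i=z=1$. Thus in a nontrivial quotient $z,w\neq 1$, and so $a_i,b_i\neq 1$. Choose $i$ with $|u_i|$ largest. As the $u_j$ commute, \eqref{eq:klein} gives
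\[ |w|\leq|u_i|^3<|a_i|<|a_i|^2=|z|. \]
By symmetry $|z|<|w|$, a contradiction.

To construct the action, take a smooth function $\sigma$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[\frac16,\infty)$. Let $\lambda$ be the $1$-periodic function equal to $\sigma(x)-\sigma(x-\frac13)$ on $[0,1]$. Then $\sum_{i=0}^2\lambda(x+\frac i3)=1$. Choose a diffeomorphism $\alpha\colon[0,\frac13]\to[\frac13,1]$ equal to $x+\frac13$ on $[0,\frac16]$ and to $x+\frac23$ near $\frac13$. It extends uniquely to a smooth diffeomorphism of $\R$ with $\alpha(\alpha(x))=x+1$. The identity $\lambda\circ\alpha=1-\lambda$ holds on $[0,\frac13]$, and hence everywhere. Set
\[ \varphi_i(x)=1-2\lambda(x+\tfrac i3),\qquad \alpha_i(x)=\alpha(x+\tfrac i3)-\tfrac i3. \]
Then $\varphi_i\circ\alpha_i=-\varphi_i$ and $\varphi_0+\varphi_1+\varphi_2=1$. It follows that the maps
\begin{align*}
a_i(x,y)&=(\alpha_i(x),y), & u_i(x,y)&=(x,y+\varphi_i(x)),\\
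b_i(x,y)&=(x,\alpha_i(y)), & v_i(x,y)&=(x+\varphi_i(y),y)
\end{align*}
satisfy the relations of $G$. They commute with $\Z^2$. On a finite orbit in $\R^2/k\Z^2$, the function $\varphi_i(x)$ would have average zero, by invariance under $a_i$. This is incompatible with $\varphi_0+\varphi_1+\varphi_2=1$.
\end{proof}

\section{Deformations of fibrations}

\subsection{The Epstein topology}\label{sec:epstein}

Let $\F$ be a foliation of a compact manifold $M$. A \emph{distinguished chart} is a pair $(\phi,K)$, where $\phi$ is a foliation chart and $K$ is a compact subset of its domain that $\phi$ maps onto a cube with sides parallel to the axes. A basic neighborhood of $\F$ in the Epstein $C^0$ topology (\cite{Eps}, \cite[Section 3.3]{NY}) is specified by finitely many distinguished charts $(\phi_i,K_i)$ and a number $\delta>0$. It consists of the foliations having distinguished charts $(\phi_i',K_i')$ with $K_i\subset K_i'$ and $|\phi_i'-\phi_i|\leq\delta$ on $K_i$.

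To prove that $\F_k\to\F$, it is enough to find, for each distinguished chart $(\phi,K)$ of $\F$, charts $\phi_k$ of $\F_k$ that converge uniformly to $\phi$ on a fixed neighborhood of $K$. The preimage under $\phi_k$ of a slightly larger cube then serves as $K'$.

To prove strong stability, we fix finitely many distinguished charts $(\phi_i,K_i)$ such that the sets $\Int K_i$ cover $M$. A \emph{deformation} of $\F$ will mean a family $(\F_s)_{s\in S}$ of topological foliations with $\F_0=\F$, with charts $\phi_i^s$ converging uniformly on $K_i$ to $\phi_i^0=\phi_i$ as $s\to 0$. By the usual argument by contradiction, it suffices to show that for every deformation there are homeomorphisms $h_s\to\id$ with $h_s(\F)=\F_s$ for small $s$. We discard finitely many nonzero elements of $S$ whenever convenient, and keep the name $S$.

\subsection{Two facts about bundles}

A map $E\to Y$ is a \emph{submersion} if each point of $E$ has an open neighborhood of the form $U\times N$, with $U$ open in the fiber and $N$ open in $Y$, on which the map is the projection to $N$. The following is a case of Siebenmann's bundle theorem \cite[Section 6]{Sie}. The base need not be a manifold.

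\begin{thm}[Siebenmann]\label{thm:siebenmann}
A proper submersion between locally compact metrizable spaces whose fibers are topological manifolds, possibly with boundary, is a locally trivial bundle.
\end{thm}

\begin{lem}\label{lem:extend}
Consider two bundles over a finite-dimensional compact metric space $Y$, with fiber a closed manifold $L$. Every isomorphism between them over a closed set $A\subset Y$ extends over a neighborhood of $A$.
\end{lem}

\begin{proof}
Isomorphisms are sections of a bundle with fiber $\Homeo(L)$. This group is metrizable and locally contractible \cite[Corollary 1.1]{EK}. By Kuratowski's extension theorem \cite[Chapter V]{Hu}, a map into it from a closed subset of a finite-dimensional metric space extends to a neighborhood.

Cover $Y$ by closed sets $Y_1,\dots,Y_m$ over which the bundles are trivial. Suppose the section is defined on a closed set $A_{j-1}$, starting with $A_0=A$. Extend it from $A_{j-1}\cap Y_j$ to a closed neighborhood of this set in $Y_j$, and let $A_j$ be the union of that neighborhood with $A_{j-1}$. Then $A_m$ is a neighborhood of $A$.
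\end{proof}

\subsection{The holonomy of a deformation}

Let $(\F_s)$ be a deformation of a codimension-$q$ foliation. The maps
\[ \Phi_i\colon\Int K_i\times S\to\R^{n-q}\times\R^q\times S,\qquad \Phi_i(y,s)=(\phi_i^s(y),s), \]
are continuous and injective. They are also open. At points with $s\neq 0$ this is invariance of domain. At points with $s=0$ it holds because a map of a ball that is close to the inclusion covers the concentric ball of half the radius.

On a small product neighborhood with connected first factor, the $\R^q$-component of $\Phi_j\circ\Phi_i^{-1}$ does not depend on the first coordinate, since $\phi_i^s$ and $\phi_j^s$ are charts of the same foliation. So the $\Phi_i$ make $M\times S$ into a foliated space with transversal $\R^q\times S$, whose leaves are the leaves of the foliations $\F_s$. In particular, each leaf $L$ of $\F$ has a holonomy homomorphism
\[ \mathrm{H}_L\colon\pi_1(L)\to\Gamma_q, \]
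which restricts at $s=0$ to the usual holonomy. For a boundary leaf, half-spaces replace Euclidean spaces, and we extend germs on $[0,\infty)\times S$ by the identity to regard them as elements of $\Gamma_1^+$.

\begin{lem}\label{lem:reeb}
If $L$ is compact and $\mathrm{H}_L$ is trivial, then $L\times\{0\}$ has a neighborhood in $M\times S$ of the form $L\times Z$. Here $Z$ is an open subset of the transversal, and the sets $L\times\{z\}$ are leaves.
\end{lem}

\begin{proof}
Since $\mathrm{H}_L$ is trivial, the germ of a transverse projection at one point continues to a single-valued germ along $L\times\{0\}$. By compactness, this germ is represented by a map $\pi$ on an open neighborhood $V$ that is locally a transverse projection. So $\pi$ is a submersion. After shrinking $V$, we have $\pi^{-1}(0,0)=L\times\{0\}$.

Let $V'$ be an open neighborhood of $L\times\{0\}$ with compact closure in $V$. Let $Z$ be an open neighborhood of $(0,0)$ that misses the image of the frontier of $V'$. Then $V'\cap\pi^{-1}(Z)\to Z$ is a proper submersion. By Theorem \ref{thm:siebenmann}, it is a trivial bundle after shrinking $Z$. Its fibers are compact, connected and open in leaves, so they are leaves.
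\end{proof}

\begin{prop}\label{prop:fibration}
Suppose that the leaves of $\F$ are the fibers of a bundle $p\colon M\to B$ over a compact connected manifold, and that $\mathrm{H}_L$ is trivial for every fiber $L$. After discarding finitely many elements of $S$, the following hold.
\begin{enumerate}
\item[a)] There is a bundle projection $P\colon M\times S\to B\times S$, of the form $P(y,s)=(P_s(y),s)$, such that $P_0=p$ and the fibers of $P_s$ are the leaves of $\F_s$.
\item[b)] There are homeomorphisms $h_s\to\id$ with $h_s(\F)=\F_s$.
\end{enumerate}
\end{prop}

\begin{proof}
Finitely many of the neighborhoods in Lemma \ref{lem:reeb} cover $M\times\{0\}$, so we may assume that they cover $M\times S$. Then every leaf is compact and has arbitrarily small saturated neighborhoods. Hence the leaf space $\mathcal B$ is compact and Hausdorff. It is covered by the open sets $Z$, and $M\times S\to\mathcal B$ is a bundle. The natural map $\mathcal B\to S$ is a proper submersion with manifold fibers, and its fiber over $0$ is $B$. By Theorem \ref{thm:siebenmann} we may identify $\mathcal B$ with $B\times S$, by the identity over $0$. This proves a).

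The bundles $p\times\id$ and $P$ coincide over $B\times\{0\}$. By Lemma \ref{lem:extend}, the identity extends to an isomorphism $(y,s)\mapsto(h_s(y),s)$ between them for small $s$. This map is continuous and $M$ is compact, so $h_s\to\id$ uniformly.
\end{proof}

\section{Blowing up leaves}

In this section $\F$ is a codimension-one $C^{1,0}$ foliation of a compact connected smooth manifold $M$. Fix a Riemannian metric and a smooth one-dimensional foliation $\T$ transverse to $\F$. We cover $M$ by finitely many closed \emph{flow boxes}, each contained in the interior of a larger one. A flow box has smooth coordinates $(x,z)$ in which $\T$ is vertical and $z$ is arc length along $\T$. Its plaques are graphs $z=f_t(x)$, where $f_t$ increases with $t$, and $f_t$ and $\partial_xf_t$ are continuous in $(x,t)$. We also fix a smooth function $\beta\colon[0,\infty)\to[0,1]$ that equals $1$ near $0$ and has sufficiently small support.

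\begin{definition}
Let $A$ be a finite union of leaves. An \emph{$\epsilon$-blow-up} of $\F$ along $A$ is a $C^{1,0}$ foliation $\F'$ transverse to $\T$, together with a continuous surjection $c\colon M\to M$, such that:
\begin{itemize}
\item $c$ moves points along $\T$ by at most $\epsilon$, and is monotone along $\T$;
\item $c^{-1}(y)$ is a point for $y\notin A$, and a nondegenerate arc of $\T$ for $y\in A$;
\item $c$ maps leaves of $\F'$ onto leaves of $\F$, and $c^{-1}(\ell)\to\ell$ is a foliated interval bundle for each leaf $\ell\subset A$.
\end{itemize}
The union of the interiors of the arcs $c^{-1}(y)$, for $y\in\ell$, is the \emph{pocket} over $\ell$. It is an open connected union of leaves of $\F'$.
\end{definition}

\begin{lem}\label{lem:converge}
If $\F_k$ is an $\epsilon_k$-blow-up of $\F$ and $\epsilon_k\to 0$, then $\F_k\to\F$ in the Epstein $C^0$ topology.
\end{lem}

\begin{proof}
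Let $(\phi,K)$ be a distinguished chart of $\F$, with $\phi=(x,t)$. Let $Q\supset K$ be a slightly larger open cube, and orient $\T$ on $Q$ so that $t$ increases. For large $k$, the set $c_k^{-1}(Q)$ contains a fixed compact neighborhood $K'\subset Q$ of $K$.

Fix such a $k$, and list the plaques $P_1,P_2,\dots$ of $Q$ that are blown up. Each $P_j$ is simply connected, so $c_k^{-1}(P_j)$ is a foliated product $P_j\times[0,1]$. Let $u_j$ be its second coordinate, chosen to increase along $\T$. Extend $u_j$ continuously to $c_k^{-1}(Q)$ by $0$ where $t\circ c_k<t(P_j)$ and by $1$ where $t\circ c_k>t(P_j)$. The function
\[ t_k=t\circ c_k+\epsilon_k\sum_j 2^{-j}u_j \]
is continuous, locally constant on the leaves of $\F_k$, and strictly increasing along $\T$. Moreover $t_k\to t$ uniformly on $K'$.

For $y\in K'$ and large $k$, let $\theta_k(y)$ be the unique point near $y$ on the $\T$-arc through $y$ at which $t$ takes the value $t_k(y)$. The maps $\theta_k$ are continuous and injective, and they converge uniformly to the inclusion. The last coordinate of $\phi\circ\theta_k$ is $t_k$. So the maps $\phi\circ\theta_k$ are charts of $\F_k$ on $\Int K'$ that converge to $\phi$.
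\end{proof}

\subsection{Foliations with a compact leaf}

\begin{prop}\label{prop:compact}
Suppose that $\F$ has a compact leaf $L$ such that $\pi_1(\hat L)$ has a nontrivial left-orderable quotient. Then every neighborhood of $\F$ contains uncountably many inequivalent $C^{1,0}$ foliations.
\end{prop}

\begin{proof}
We first define an invariant. For a foliation $\G$, let $\mathcal C(\G)$ be the subspace of the leaf space formed by the compact leaves. The projection of $M$ to the leaf space is open, so $\mathcal C(\G)$ is second countable. Its Cantor--Bendixson derivatives form a decreasing transfinite sequence of closed sets, which therefore becomes constant at a countable ordinal $\mathrm{rk}(\G)$. This ordinal depends only on the equivalence class of $\G$. It suffices to show that it is unbounded among countable ordinals on each neighborhood of $\F$.

Given a countable ordinal $\alpha$, choose $C\subset(0,1)$ homeomorphic to $\omega^\alpha+1$. Take an action of $\pi_1(\hat L)$ on an interval without interior global fixed points, and place a copy of it on each component of $(0,1)\setminus C$. This gives an action $\rho$ on $[0,1]$ with fixed set $C\cup\{0,1\}$, and all its other orbits are infinite.

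Let $\lambda\geq 0$ be a compactly supported $C^1$ function on the universal cover of $\hat L$ whose translates sum to $1$. Put
\[ u(x,\tau)=\sum_{g\in\pi_1(\hat L)}\lambda(g^{-1}x)\,\rho(g^{-1})(\tau),\qquad \tau\in[0,1]. \]
Each $u(x,\cdot)$ is an increasing homeomorphism of $[0,1]$, and $u(gx,\rho(g)\tau)=u(x,\tau)$. So the graphs of the functions $\epsilon u(\cdot,\tau)$ descend to a $C^{1,0}$ foliation of $\hat L\times[0,\epsilon]$. It has holonomy $\rho$ and slope $O(\epsilon)$, and its boundary components are leaves.

Following $\T$ away from $L$ on one side gives a $C^1$ collar $\hat L\times[0,a]\to M$, which is injective on $\hat L\times(0,a]$. Take $\beta$ with support in $[0,a)$. Push the foliation in the collar onto $\hat L\times[\epsilon,a]$ by the map $(x,z)\mapsto(x,z+\epsilon\beta(z))$, and fill $\hat L\times[0,\epsilon]$ with the foliation just constructed. The result $\F'$ is an $\epsilon$-blow-up along $L$. For small $\epsilon$ it lies in the given neighborhood by Lemma \ref{lem:converge}, and its tangent planes tend to those of $\F$ as $\epsilon\to 0$.

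The compact leaves in $\hat L\times(0,\epsilon)$ form an open subset of $\mathcal C(\F')$ homeomorphic to $C$. Taking derived sets commutes with restriction to an open subset. Hence $\mathrm{rk}(\F')>\alpha$.
\end{proof}

\subsection{Foliations without compact leaves}

Here $M$ is necessarily closed. For $3$-manifolds, the following lemma is contained in \cite[Section 7]{KR}, which refines a construction of Dippolito \cite{Dip}. We include a proof in all dimensions.

\begin{lem}\label{lem:denjoy}
Let $M$ be closed and let $A$ be a finite union of leaves. For every $\epsilon>0$ there is an $\epsilon$-blow-up along $A$. Its tangent planes can be chosen arbitrarily close to those of $\F$.
\end{lem}

\begin{proof}
Choose a countable $C^1$ partition of unity $(\lambda_j)$ on $A$, locally finite in the leaf topology, with each $\lambda_j$ compactly supported in a small plaque. Let $\psi_z$ be a unit-speed local flow along $\T$ near that plaque. Define a discontinuous vector field tangent to $\T$ by
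\[ v_j(\psi_z(y))=\lambda_j(y)\sgn(z)\beta(|z|)\,\partial_z \]
for $y$ in the plaque, and by zero elsewhere, with $\sgn(0)=0$. This field does not depend on the direction chosen for $\psi$. In each flow box it has the form
\[ v_j=\Big(\alpha_j(x,z)+\sum_P\lambda_j|_P(x)\sgn\big(z-f_{t_P}(x)\big)\Big)\partial_z. \]
Here $\alpha_j$ is $C^1$, and the sum runs over the finitely many plaques $P=\{z=f_{t_P}(x)\}$ of $A$ that meet the support of $\lambda_j$.

Put $v=\sum\epsilon_jv_j$ and $w=\sum\epsilon_j\lambda_j$, and write $w_P=w|_P$. We may assume that $\epsilon$ is small. If the numbers $\epsilon_j>0$ are small enough, then in every flow box
\[ v=\Big(\alpha+\sum_Pw_P\sgn(z-f_{t_P})\Big)\partial_z,\qquad \|\alpha\|_{C^1}+\sum_P\|w_P\|_{C^1}<\epsilon, \]
where $P$ now runs over all plaques of $A$ in the box.

Move each point $y$ along $\T$ by $v(y)$. If $y\in A$, replace the resulting point by the $\T$-arc of radius $w(y)$ centered at it. Since $|\partial_z\alpha|<1$, the motion is strictly increasing along $\T$, and these arcs fill exactly its jumps. So this operation is the inverse of a surjection $c\colon M\to M$ that is monotone along $\T$ and moves points by at most $\epsilon$.

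In a flow box, a plaque $z=f_t(x)$ outside $A$ is replaced by the graph of
\[ F_t(x)=f_t(x)+\alpha(x,f_t(x))+\sum_Pw_P(x)\sgn(t-t_P). \]
A plaque $P\subset A$ is replaced by the graphs of $F_{t_P}+\tau w_P$ for $\tau\in[-1,1]$. The parameters of these graphs form an interval, obtained from the $t$-interval by replacing each $t_P$ with $[-1,1]$. The functions increase strictly with the parameter. By uniform convergence of the series in $C^1$, they and their $x$-derivatives depend continuously on it. They therefore define $C^{1,0}$ charts, in which $c$ is visibly continuous. These charts are compatible because $v$ and $w$ are globally defined. Finally, the slopes have changed by $O(\epsilon)$.
\end{proof}

\begin{prop}\label{prop:noncompact}
If $\F$ has no compact leaf, then every neighborhood of $\F$ contains uncountably many inequivalent $C^{1,0}$ foliations.
\end{prop}

\begin{proof}
\textit{Step 1: the perturbations.} Let $\mu$ be a minimal set of $\F$. It is not a compact leaf, so it has no isolated points on open transversals. Each leaf meets a transversal in a countable set, so $\mu$ contains uncountably many leaves. Only countably many of them contain an endpoint of a gap of $\mu$ in a transversal of one of the flow boxes. Fix a leaf $\ell_0\subset\mu$. As $\ell_0$ is dense in $\mu$, there is an uncountable set $\mathcal L$ of leaves $\ell\neq\ell_0$ on which $\ell_0$ accumulates from both sides.

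For each $\ell\in\mathcal L$, Lemmas \ref{lem:converge} and \ref{lem:denjoy} give a blow-up $(\F_\ell,c_\ell)$ along $\ell_0\cup\ell$ in the given neighborhood. We will show that only countably many $\F_\ell$ can be equivalent to any one foliation $\G$. Suppose otherwise. For uncountably many $\ell$, choose a homeomorphism $h_\ell$ with $h_\ell(\G)=\F_\ell$, and put $e_\ell=c_\ell\circ h_\ell$. Each $e_\ell$ maps leaves of $\G$ onto leaves of $\F$.

\textit{Step 2: a pigeonhole argument.} Fix distinguished charts $(\phi_i,K_i)$ of $\F$, finite in number, whose cubes have interiors covering $M$. Let $t_i$ be their transverse coordinates. By compactness there is $\delta>0$ with two properties:
\begin{itemize}
\item every set of diameter less than $3\delta$ lies in some $\Int K_i$;
\item if $y,y'\in K_i\cap K_j$ are $\delta$-close, then $t_i(y)=t_i(y')$ if and only if $t_j(y)=t_j(y')$.
\end{itemize}
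Fix a plaque $P_0\subset\ell_0$ of one of the cubes, and a countable dense subset of $M$. For each $\ell$, choose points $a,b$ of this subset such that $e_\ell(a)\in P_0$ and $h_\ell(b)$ lies in the pocket over $\ell$. This is possible because both conditions hold on nonempty open sets. Uncountably many $\ell$ share the same pair $(a,b)$. The space of continuous maps $M\to M$ is separable, so among them there are $\ell\neq\ell'$ for which $e=e_\ell$ and $e'=e_{\ell'}$ are uniformly $\delta$-close.

Let $W$ be the closure of the leaf of $\G$ through $a$. Let $Z$ be the set of points $y$ such that $t_i(e(y))=t_i(e'(y))$ for one, and hence every, cube $K_i$ containing both $e(y)$ and $e'(y)$. Locally $Z$ is defined by a single equation $t_i\circ e=t_i\circ e'$, and both sides are locally constant on the leaves of $\G$. So $Z$ is a closed union of leaves. It contains $a$, and hence $W$. In particular,
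\begin{equation}\label{eq:agree}
e(y)\text{ and }e'(y)\text{ lie on the same leaf of $\F$ for every }y\in W.
\end{equation}

\textit{Step 3: locating the pocket.} Let $\Pi$ be the pocket of $\F_\ell$ over $\ell$. We claim that $h_\ell^{-1}(\Pi)$ is the component of $M\setminus W$ containing $b$. The set $W_\ell=h_\ell(W)$ is the closure of a leaf of $\F_\ell$ that $c_\ell$ maps onto $\ell_0$. The open connected saturated set $\Pi$ misses this leaf, so it misses $W_\ell$. It remains to see that the frontier of $\Pi$ lies in $W_\ell$.

Let $y\in\ell$. Points of $\ell_0$ converge to $y$ along $\T$ from both sides. Their preimages under $c_\ell$ meet $W_\ell$ and converge to the two endpoints of the arc $c_\ell^{-1}(y)$. So these endpoints lie in $W_\ell$. Now let $y'$ be a frontier point of $\Pi$. Since $\Pi$ is saturated, $y'$ is a limit of points of $\Pi$ along $\T$. Each such point lies in an open arc $\Int c_\ell^{-1}(y)$ that does not contain $y'$, and this arc has an endpoint between the point and $y'$, possibly equal to $y'$. Hence $y'\in W_\ell$, which proves the claim.

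\textit{Step 4: the contradiction.} The claim applies equally to $\ell'$, so $e'$ maps $h_\ell^{-1}(\Pi)$ into $\ell'$. Let $y$ be an endpoint of the arc $I=e^{-1}(e(b))$. By Step 3 we have $y\in W$. Also $e(y)=e(b)\in\ell$, so $e'(y)\in\ell$ by \eqref{eq:agree}. On the other hand, $e'$ maps the interior of $I$ into $\ell'$. Choose $i$ with $e'(y)\in\Int K_i$. On a short open subarc of $I$ ending at $y$, the continuous function $t_i\circ e'$ takes only countably many values, so it is constant. By continuity $e'(y)\in\ell'$. Thus $\ell=\ell'$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications (4)$\Rightarrow$(1)$\Rightarrow$(2) are immediate. If (3) fails, then Proposition \ref{prop:compact} or Proposition \ref{prop:noncompact} applies, so (2) fails. It remains to prove (3)$\Rightarrow$(4). Let $L$ be as in (3), and let $(\F_s)$ be a deformation of $\F$.

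\textit{The transversely orientable case.} Here $\hat L=L$. Let $U$ be the union of the compact leaves homeomorphic to $L$. For each such leaf $L'$, the homomorphism $\mathrm{H}_{L'}$ takes values in $\Gamma_1^+$. It is therefore trivial, by Proposition \ref{prop:LO}. By Lemma \ref{lem:reeb}, $U$ is open.

The standard argument shows that $U$ is also closed. A leaf $L''\subset\overline U$ is compact, by Haefliger's theorem that the union of the compact leaves of a codimension-one foliation of a compact manifold is closed (\cite{Hae}, \cite[Theorem 6.1.1]{CC}). Take a short transversal through a point $y\in L''$, and a point $z\in U$ on it close to $y$. Suppose that the holonomy of one of finitely many chosen generators of $\pi_1(L'')$ moves $z$. Iterating it or its inverse gives infinitely many points between $z$ and $y$ on the compact leaf through $z$, which is impossible. So $z$ is fixed by all the generators, and its leaf is a section of a tubular neighborhood of $L''$. Hence $L''$ is homeomorphic to $L$.

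Thus $U=M$, and $\F$ is a fibration over a circle or an interval. Now (4) follows from Proposition \ref{prop:fibration}.

\textit{The general case.} Suppose that $\F$ is not transversely orientable. Let $\hat M$ be the double cover that orients it transversely, with deck involution $\iota$. The lifted foliation has $\hat L$ as a leaf. By the first case it is a fibration $p\colon\hat M\to B$ over a circle or an interval, and Proposition \ref{prop:fibration}a) gives projections $P_s\colon\hat M\to B$ for the lifted deformation.

Through $P_s$, the involution $\iota$ induces an involution $\iota_s$ of $B$ that depends continuously on $s$. For small $s$ it reverses orientation. So it has two fixed points if $B$ is a circle and one if $B$ is an interval, and these converge to the fixed points of $\iota_0$. After composing the $P_s$ with homeomorphisms of $B$ that tend to the identity, we may assume that the fixed set $E$ does not depend on $s$. Let $J$ be the closure of one of the two components of $B\setminus E$. For every $s$, the manifold $M$ is the quotient of $P_s^{-1}(J)$ by the action of $\iota$ on $P_s^{-1}(E)$.

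The map $P^{-1}(E\times S)/\iota\to S$ is a proper submersion with manifold fibers. By Theorem \ref{thm:siebenmann}, there are homeomorphisms $p^{-1}(E)/\iota\to P_s^{-1}(E)/\iota$ that converge to the inclusion into $M$. For small $s$ they lift to $\iota$-equivariant homeomorphisms $p^{-1}(E)\to P_s^{-1}(E)$ that converge to the inclusion into $\hat M$. Together with the identity at $s=0$, these lifts give an isomorphism from $p\times\id$ to $P$ over the closed set $(J\times\{0\})\cup(E\times S)$. By Lemma \ref{lem:extend}, it extends over $J\times S$ after we discard finitely many elements of $S$. The resulting maps $p^{-1}(J)\to P_s^{-1}(J)$ descend to homeomorphisms $h_s\to\id$ of $M$ with $h_s(\F)=\F_s$.
\end{proof}

\section{Proofs of Theorems \ref{thm:torsion} and \ref{thm:example}}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Let $q=\dim B$, and consider a deformation of the foliation by fibers. Every fiber $L$ has trivial holonomy in the undeformed foliation, so $\mathrm{H}_L$ takes values in $\Gamma_q^0$. Its image is torsion-free by Proposition \ref{prop:torsionfree}, and hence trivial by hypothesis. Proposition \ref{prop:fibration} completes the proof.
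\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
The group $G$ of Proposition \ref{prop:G} is finitely presented, so it is the fundamental group of a closed smooth $4$-manifold $L$. Suspending the action of $G$ gives a foliated $\R^2$-bundle over $L$. Its structure group lies in the group of diffeomorphisms of $\R^2$ that commute with $\Z^2$. The latter group is contractible, because the identity component of $\mathrm{Diff}(T^2)$ deformation retracts onto the translations \cite{EE}. So the bundle has a smooth $\Z^2$-equivariant trivialization.

We obtain a smooth $\Z^2$-invariant foliation of $L\times\R^2$ transverse to the second factor. Its slope is bounded, by periodicity. Its image under $(x,y)\mapsto(x,y/k)$ descends to a foliation of $L\times T^2$ of slope $O(1/k)$. The global holonomy of this foliation is conjugate to the action of $G$ on $\R^2/k\Z^2$. That action has no finite orbit, so no leaf is compact. Let $\F_k$ be the product of this foliation with the foliation of $T^{q-2}$ by points.

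To check convergence, lift to the universal cover $\tilde L\times\R^q$ and fix $x_0\in\tilde L$. Put $\theta_k(x,y)=(x,y')$, where $(x_0,y')$ lies on the lifted leaf of $\F_k$ through $(x,y)$. The diffeomorphism $\theta_k$ carries the lift of $\F_k$ to the product foliation. By the slope bound, $\theta_k\to\id$ uniformly on compact sets. If $(\phi,K)$ is a distinguished chart of the product foliation, then a neighborhood of the cube $K$ lifts to the universal cover. There the maps $\phi\circ\theta_k$ are charts of $\F_k$ that converge to $\phi$.
\end{proof}

\section{Questions}\label{sec:questions}

The group in Theorem \ref{thm:example} is not amenable, since the averaging argument in Proposition \ref{prop:G} excludes any invariant probability measure on $T^2$. This leaves open the following.

\begin{question}
Let $L$ be a closed manifold with $\pi_1(L)$ amenable and $H^1(L;\R)=0$. Is every fibration with fiber $L$ stable in the $C^0$ topology, in all codimensions?
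\end{question}

By Theorem \ref{thm:torsion}, the answer is yes unless $\pi_1(L)$ has a nontrivial torsion-free quotient. A first case that is not covered is the flat Hantzsche--Wendt $3$-manifold.

\begin{question}
Does a $C^0$-stable foliation of codimension at least two on a closed manifold necessarily have all leaves compact?
\end{question}

\end{document}
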